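# Limits of isentropic cooling in expanding thermal clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far a thermal cloud cools along its axis after release from an elongated trap. We use the nonlinear Boltzmann equation, without a scaling ansatz or a freeze-out criterion. Away from a scattering resonance we prove that $T_z(t)/T_0$ lies between two absolute multiples of $(1+\omega_\rho t)^{-4/3}+(\omega_z/\omega_\rho)^2+(\omega_\rho\tau_c)^{4/5}$. This holds at all times, for every cigar-shaped trap and every Knudsen number $\omega_\rho\tau_c\le1$. On resonance the last term becomes linear in the Knudsen number, up to an arbitrarily small change of exponent, because atoms in the tips of the cloud escape without colliding. Consequences for time-of-flight thermometry are derived.

## I. Introduction

Collisions in a cloud released from a cigar-shaped trap transfer energy from the axial to the radial motion. The transfer stops once the gas is too dilute, and the axial energy left at that point sets the final shape of the cloud.

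Shvarchuck *et al.* [1] observed this in $^{87}$Rb, with a ratio $T_z/T_0\approx0.7$ of axial to initial temperature. They modeled it as ideal hydrodynamic expansion [2] followed abruptly by free flight. Their transition time is either inferred from the data or estimated by equating the mean free path to the cloud radius. The estimate implies $T_z/T_0\sim\epsilon^{4/3}$, where $\epsilon=\omega_\rho\tau_c$ is the radial Knudsen number.

Other treatments of the crossover use a scaling ansatz with one relaxation time [3,4], an expansion in the collision rate [5], or numerical solutions [6,7]. The dilute corona, where hydrodynamics always fails, led Bluhm and Schäfer to an anisotropic fluid model [8]. The dependence of the anisotropy on the interaction strength has also been measured and fitted empirically [9].

The same freezing occurs in nozzle beams. There, sudden-freeze arguments and moment closures give a terminal temperature proportional to the $4/5$ power of the Knudsen number for hard spheres [10,11]. That exponent also follows heuristically from the equations of Ref. [3]. Unsteady cylindrical expansion of Maxwell molecules was treated by formal asymptotics, which fail near the vacuum front [12]. Rigorous work covers the Euler limit away from vacuum [13] and the expansion of sufficiently rarefied gases [14,15]. To our knowledge, no freeze-out law has been proved for a dense cloud that passes through both regimes.

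In this paper we prove such a law, with matching upper and lower bounds that are uniform in time, trap anisotropy and Knudsen number. For a constant cross section the exponent is $4/5$, as in nozzle beams, and not $4/3$. For resonant scattering the corona dominates. The exponent is then $1$, whereas the same heuristic would give $4$.

## II. Kinetic description

### A. Knudsen parameters

Consider $N$ atoms of mass $m$ in equilibrium at temperature $T_0$, in a harmonic trap with $\omega_z\le\omega_\rho$ that is switched off at $t=0$. We use Boltzmann statistics and omit the mean field. The cross section is $\sigma=8\pi a^2/(1+k^2a^2)$, where $k=mv_r/2\hbar$ and $v_r$ is the relative speed.

Times are measured in units of $1/\omega_\rho$, velocities in $v_0=(k_BT_0/m)^{1/2}$, and temperatures in $T_0$. Three parameters remain:

$$\lambda=\omega_z/\omega_\rho,\qquad \epsilon=\omega_\rho\tau_c,\qquad \eta=\epsilon\,(k_0a)^2 .$$

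Here $k_0=mv_0/2\hbar$, and $\tau_c^{-1}=(4/\sqrt\pi)\,8\pi a^2n_0v_0$ is the collision rate of Ref. [1] at the central density $n_0$. The parameter $\eta$ is independent of $a$. It is the Knudsen number of the resonant gas, for which $\epsilon=0$. We take $0<\lambda\le1$ and $0\le\epsilon,\eta\le1$, with $\epsilon+\eta>0$.

The distribution $f(t,\mathbf r,\mathbf v)$, normalized to one, obeys

$$(\partial_t+\mathbf v\cdot\nabla)f=K\int d\mathbf v_*\frac{d\Omega}{4\pi}\,B(v_r)\,(f'f_*'-ff_*),\tag{1}$$

$$B(v_r)=\frac{v_r}{\epsilon+\eta v_r^2},\qquad K=\frac{\pi^2}{\sqrt2\,\lambda}.$$

Primes denote post-collision velocities. The initial state is $f_0=\lambda(2\pi)^{-3}e^{-(r_\perp^2+\lambda^2z^2+v^2)/2}$.

### B. Time-of-flight analysis

Brackets denote averages over $f$. We use only three properties of Eq. (1).

**(P1) Conservation laws.** If $\varphi=\varphi_0(t,\mathbf r)+\boldsymbol\varphi_1(t,\mathbf r)\cdot\mathbf v+\varphi_2(t)v^2$ grows at most quadratically, then $d\langle\varphi\rangle/dt=\langle(\partial_t+\mathbf v\cdot\nabla)\varphi\rangle$.

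**(P2) H theorem.** At each time $t$, $\int f\ln f+\int_0^tD\,dt'\le\int f_0\ln f_0$, where

$$D=\frac K4\int d\mathbf r\,d\mathbf v\,d\mathbf v_*\frac{d\Omega}{4\pi}\,B\,(ff_*-f'f'_*)\ln\frac{ff_*}{f'f'_*}.$$

**(P3) Positivity of the gain term.** Along a straight trajectory, $f(t)\ge f(t')\exp(-\int_{t'}^t\nu\,dt'')$ for $t\ge t'$, where $\nu=K\int Bf_*\,d\mathbf v_*$.

Smooth, rapidly decaying solutions have these properties. Section IV C extends the argument to weak solutions, which are known to exist for all times. We assume no bound on the density and no closeness to local equilibrium.

Define $T_z(t)=\langle v_z^2\rangle$ and $T_\rho(t)=\langle v_\perp^2\rangle/2$. By (P1),

$$2T_\rho+T_z=3,\qquad \frac{d^2\langle z^2\rangle}{dt^2}=2T_z,\qquad \frac{d^2\langle r_\perp^2\rangle}{dt^2}=4T_\rho .\tag{2}$$

The Cauchy–Schwarz inequality gives $(d\langle z^2\rangle^{1/2}/dt)^2\le T_z$. Together with Eq. (2), this shows that $\langle z^2\rangle^{1/2}$ is convex in $t$. The same holds radially. In particular the limit $T_z^\infty=\lim_{t\to\infty}\langle z^2\rangle/t^2$ exists. It is the apparent axial temperature of Ref. [1].

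## III. Results

Fix $0<\delta\le1/5$ and set

$$\Gamma=\max\{\lambda^2,\ \epsilon^{4/5},\ \eta^{1-\delta}\}.$$

We write $x\lesssim y$ if $x\le Cy$ with $C$ depending only on $\delta$. We write $x\asymp y$ if both $x\lesssim y$ and $y\lesssim x$.

**Theorem.** For every solution satisfying (P1)–(P3) and all $t\ge0$:

(a) $T_z(t)\lesssim(1+t)^{-4/3}+\Gamma$.

(b) If $\Gamma=\lambda^2$ or $\Gamma=\epsilon^{4/5}$, then $T_z(t)\gtrsim(1+t)^{-4/3}+\Gamma$.

(c) If $\Gamma=\eta^{1-\delta}$, then $T_z(t)\gtrsim\lambda^2+\eta^{1+2\delta}$.

For $k_0|a|\le1$ we have $\eta\le\epsilon$, so part (b) applies with $\delta=1/5$. This range includes the conditions of Ref. [1], where $k_0a\approx0.04$. Restoring units,

$$\boxed{\ \frac{T_z(t)}{T_0}\asymp(1+\omega_\rho t)^{-4/3}+\Big(\frac{\omega_z}{\omega_\rho}\Big)^2+(\omega_\rho\tau_c)^{4/5}\ }\tag{3}$$

with absolute constants. The three terms describe isentropic cooling, the axial flow that even an ideal fluid acquires, and the frozen thermal motion.

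When the last term exceeds the second, the proof also locates the transition at $t_*\asymp\epsilon^{-3/5}$. For $t\ll t_*$ the relative entropy with respect to the ideal flow is small. After $t_*$ a fixed fraction of the atoms never collides again. At $t_*$ the central mean free path of the ideal flow is only a fraction $\epsilon^{2/5}$ of the cloud radius. Freeze-out therefore occurs well before the criterion of Ref. [1] is met.

On resonance, the theorem gives

$$\lambda^2+\eta^{1+2\delta}\ \lesssim\ T_z^\infty\ \lesssim\ \lambda^2+\eta^{1-\delta}\tag{4}$$

for arbitrarily small $\delta$. For comparison, the single relaxation time proposed for this case in Ref. [3] scales as $T^{1/2}/n\sim\eta t^{4/3}$. It reaches the expansion time at $t\sim\eta^{-3}$, which would suggest a frozen temperature $\eta^4$. Equation (4) excludes this.

## IV. Expansion dynamics

### A. Hydrodynamic stage

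**Reference flow.** We compare $f$ with the ideal scaling solution [2], defined by

$$\ddot b=\theta/b,\qquad \ddot b_z=\lambda^2\theta/b_z,\qquad\theta=(b^2b_z)^{-2/3},\tag{5}$$

with $b=b_z=1$ and $\dot b=\dot b_z=0$ at $t=0$. Put $(b_i)=(b,b,b_z)$ and $(\omega_i)=(1,1,\lambda)$, and introduce

$$X_i=\frac{\omega_ir_i}{b_i},\qquad c_i=\frac{v_i-\dot b_ir_i/b_i}{\sqrt\theta},\qquad M=\frac{\lambda}{(2\pi)^3}e^{-(X^2+c^2)/2}.$$

The local Maxwellian $M$ is normalized and equals $f_0$ at $t=0$. We denote its spatial density by $n_M$.

Equations (5) conserve $2\dot b^2+\dot b_z^2/\lambda^2+3\theta=3$. Hence $\dot b\le\sqrt{3/2}$ and $\dot b_z\le\sqrt3$, and so $\ddot b\gtrsim1$ for $t\le1/2$. Since $\dot b$ increases, $\dot b\asymp1$ for $t\ge1/2$. It follows that

$$b\asymp1+t,\qquad \dot b_z\le\lambda^2\int_0^\infty b^{-4/3}dt\lesssim\lambda^2 .$$

Define $t_*$ by $b(t_*)=2\Gamma^{-3/4}$. Then $t_*>1/2$ and $1+t_*\asymp\Gamma^{-3/4}$. Using $\lambda^2\le\Gamma\le1$, we find for $t\le t_*$

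$$b_z\asymp1,\qquad\theta\asymp(1+t)^{-4/3}\gtrsim\Gamma,\qquad |s|\le\frac{\dot b}b+\frac{\dot b_z}{b_z}\lesssim\frac1{1+t},\tag{6}$$

where $s=\dot b/b-\dot b_z/b_z$ is the shear rate.

**Entropy balance.** We use the relative entropy method [16,17], with $H(t)=\int f\ln(f/M)$. Along a straight trajectory,

$$\dot X_i=\frac{\omega_i\sqrt\theta}{b_i}c_i,\qquad\dot c_i=-\frac{\omega_i\sqrt\theta}{b_i}X_i-\Big(\frac{\dot b_i}{b_i}+\frac{\dot\theta}{2\theta}\Big)c_i .$$

Therefore

$$-(\partial_t+\mathbf v\cdot\nabla)\ln M=\tfrac23sA(\mathbf c),\qquad A(\mathbf c)=c_z^2-\tfrac12c_\perp^2 .$$

No heat flux appears, because $\theta$ is uniform in space. Since $\ln M$ has the form required in (P1), adding (P2) gives

$$H(t)+\int_0^tD\,dt'\le\frac23\int_0^ts\,\langle A\rangle\,dt'.\tag{7}$$

**Bound on the stress.** At fixed $(t,\mathbf r)$ write $f\,d\mathbf v=n_M\,g(\mathbf c)\,d\mathbf c$. Let $G$ be the unit Gaussian in three dimensions. Set $P=gg_*$, $P'=g'g'_*$ and $d\mu=d\mathbf c\,d\mathbf c_*\,d\Omega/4\pi$, and define

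$$h=\int\Big(g\ln\frac gG-g+G\Big)d\mathbf c,\qquad \mathcal D=\frac14\int B\,(P-P')\ln\frac P{P'}\,d\mu .$$

Then $H=\int n_Mh\,d\mathbf r$ and $D=K\int n_M^2\mathcal D\,d\mathbf r$.

**Lemma 1.** Let $p>2$ and $\beta=\frac14-\frac1{2p}$. For every $g\ge0$ with finite $h$ and every $R\ge0$,

$$\Big|\int gA\,d\mathbf c\Big|\le p\,h+C_pe^{-\beta R^2}+2\sqrt{S_R\mathcal D},\tag{8}$$

where $S_R=\epsilon R^3/\sqrt{2\theta}+\eta R^5\sqrt{2\theta}$ and $C_p$ depends only on $p$.

The coefficient of $h$ must be close to $2$. A coefficient above $5/2$ would not give the exponent $4/5$.

*Proof.* Let $n=\int g>0$, and let $\bar{\mathbf c}$ be the mean of $g/n$. Draw $\mathbf c$ and $\mathbf c_*$ independently from $g/n$, and let $q$ be the density of $\mathbf w=(\mathbf c-\mathbf c_*)/\sqrt2$. It has mean zero and the same covariance as $g/n$, so

$$\int gA=nA(\bar{\mathbf c})+n\int qA .$$

The Shannon–Stam inequality [18] states that the differential entropy of $\mathbf w$ is at least that of $\mathbf c$. With $H_q=\int q\ln(q/G)$, it gives

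$$h\ge(n\ln n-n+1)+\tfrac12n\bar c^{\,2}+nH_q .\tag{9}$$

All three terms are nonnegative. As $|A(\mathbf c)|\le c^2$, the contribution $n|A(\bar{\mathbf c})|$ is at most $p$ times the second term. We split the remaining integral at $w=R$.

For $w>R$ we use the Gibbs inequality $\int q\varphi\le H_q+\ell$, where $\ell=\ln\int Ge^\varphi$, with $\varphi=w^2\mathbf 1_{w>R}/p$. Young's inequality gives $n\ell\le(n\ln n-n+1)+e^\ell-1$, and

$$e^\ell-1\le\int_{w>R}Ge^{w^2/p}\le (C_p/p)\,e^{-\beta R^2}$$

for a suitable $C_p$. These pairs thus contribute at most $p$ times the first and third terms of Eq. (9), plus $C_pe^{-\beta R^2}$.

For $w\le R$ put $\psi=A(\mathbf w)\mathbf 1_{w\le R}$. A collision randomizes the direction of $\mathbf w$ at fixed length, and $\psi$ has zero angular average. Hence $\int P'\psi\,d\mu=0$, and

$$n\int q\psi=\frac1n\int(P-P')\,\psi\,d\mu .$$

The relative speed is $\sqrt{2\theta}\,w$, so $\psi^2/B\le S_R$. We also have

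$$\int B(\sqrt P-\sqrt{P'})^2d\mu\le\mathcal D,\qquad\int(\sqrt P+\sqrt{P'})^2d\mu\le4n^2 .$$

The Cauchy–Schwarz inequality now gives $|n\int q\psi|\le2\sqrt{S_R\mathcal D}$. ∎

**Growth of the relative entropy.** Take $p=2+\delta$ and $R\ge1$. Apply Lemma 1 with this $R$ in the core $X\le R$, and with $R=0$ outside it. The $M$-weight of the outer region is $\lesssim e^{-\beta R^2}$, and the core has volume $\asymp KR^3\theta^{-3/2}$. In the core we use

$$\tfrac43|s|\,n_M\sqrt{S_R\mathcal D}\le Kn_M^2\mathcal D+\tfrac49s^2S_R/K .$$

Integration over space gives

$$\tfrac23|s\langle A\rangle|\le D+\tfrac{2p}3|s|H+C|s|\big(e^{-\beta R^2}+\kappa R^8\big),\tag{10}$$

where $\kappa=|s|(\epsilon\theta^{-2}+\eta\theta^{-1})$. The term $D$ cancels when this is inserted in Eq. (7).

For $t\le t_*$ set $\zeta=(1+t)/(1+t_*)$ and $\gamma=4/[3(1-\delta)]$. Note that $2p/3<\gamma\le5/3$. The definition of $\Gamma$ implies $\epsilon\lesssim(1+t_*)^{-5/3}$ and $\eta\lesssim(1+t_*)^{-\gamma}$. By Eq. (6),

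$$\kappa\lesssim\epsilon(1+t)^{5/3}+\eta(1+t)^{1/3}\lesssim\zeta^\gamma .$$

Choose $R^2=(\gamma/\beta)\ln(e/\zeta)$. Equation (6) also gives $\exp\int_{t'}^t|s|\,dt''\lesssim\zeta/\zeta'$. Gronwall's inequality then yields

$$H(t)\lesssim\int_0^\zeta\Big(\frac\zeta{\zeta'}\Big)^{2p/3}\zeta'^{\,\gamma}\ln^4\!\Big(\frac e{\zeta'}\Big)\frac{d\zeta'}{\zeta'}\lesssim\zeta^\gamma\ln^4\!\Big(\frac e\zeta\Big)\lesssim1 .\tag{11}$$

**Axial temperature for $t\le t_*$.** The Gibbs inequality with $\varphi=(X^2+c^2)/4$ turns Eq. (11) into $\langle X^2+c^2\rangle\lesssim1$. Since

$$v_z=(\dot b_z/\lambda)X_z+\sqrt\theta\,c_z,\tag{12}$$

we obtain $T_z\lesssim\lambda^2+\theta\lesssim\theta$.

For the converse, the Jensen and Cauchy–Schwarz inequalities give the Bretagnolle–Huber bound [19],

$$e^{-H}\le\Big(\int\sqrt{fM}\Big)^2\le2\int\min(f,M).$$

Under $M$, $v_z$ is a centered Gaussian of variance at least $\theta$. The $M$-weight outside the set

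$$\mathcal S=\{X\le\Lambda,\ c\le\Lambda,\ |v_z|\ge\sqrt\theta/\Lambda\}$$

therefore tends to zero as $\Lambda\to\infty$, uniformly in all parameters. We can thus fix $\Lambda\asymp1$ such that

$$\int_{\mathcal S}\min(f,M)\gtrsim1 .\tag{13}$$

Hence $T_z\asymp\theta$ for $t\le t_*$, which proves (a) and (b) on this interval. The same reasoning applied to $v_x$ gives $T_\rho\gtrsim\theta$.

### B. Collisionless stage

Collisions continue after $t_*$, and the following estimates include all of them.

**Upper bound.** For $t\ge t_*$ define

$$\tilde b(t)=b(t_*)+\dot b(t_*)(t-t_*),\qquad\mathbf U=\dot b(t_*)\,\mathbf r_\perp/\tilde b(t).$$

The vector $\tilde b\,(\mathbf v_\perp-\mathbf U)$ is constant on straight trajectories. Thus $|\mathbf v-\mathbf U|^2$ cannot increase along them, and it has the form required in (P1). Consequently

$$T_z(t)\le\langle|\mathbf v-\mathbf U|^2\rangle_t\le\big[\theta\langle c_\perp^2\rangle+T_z\big]_{t_*}\lesssim\Gamma .\tag{14}$$

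This completes the proof of (a).

**Axial flow.** We have shown that $T_z\gtrsim1$ for $t\le1/2$. At $t=1/2$, Eq. (2) therefore gives $d\langle z^2\rangle/dt\gtrsim1$ and $\langle z^2\rangle\lesssim\lambda^{-2}$. The slope of the convex function $\langle z^2\rangle^{1/2}$ is then $\gtrsim\lambda$ at all later times. The square of this slope is at most $T_z$, so

$$T_z(t)\gtrsim\lambda^2\qquad\text{for all }t.\tag{15}$$

This proves (b) when $\Gamma=\lambda^2$.

**Atoms that stop colliding.** The remaining lower bounds need control of the collision rate, although no pointwise bound on the gas density is available. We obtain it by averaging the rate over a group of atoms whose own density is known.

**Lemma 2.** Let $0\le\chi\le f(t')$ have total weight $m_\chi>0$, and suppose that $|v_z|\ge v_1$ on its support. Let $\chi_t$ be its collisionless evolution from time $t'$, and put

$$\mathcal N=\frac K{m_\chi}\int_{t'}^\infty dt\int d\mathbf r\,d\mathbf v_*\,f(t,\mathbf r,\mathbf v_*)\int d\mathbf v\,B(v_r)\,\chi_t(\mathbf r,\mathbf v).$$

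Then $T_z(t)\ge v_1^2\,m_\chi e^{-\mathcal N}$ for all $t\ge t'$.

*Proof.* The number $\mathcal N$ is the average of $\int_{t'}^\infty\nu\,dt$ over straight trajectories drawn from $\chi/m_\chi$. By (P3) and Jensen's inequality, a weight of at least $m_\chi e^{-\mathcal N}$ keeps its velocity forever. ∎

**The core, $\Gamma=\epsilon^{4/5}$.** Take $t'=t_*$ and $\chi=\min(f,M)\mathbf 1_{\mathcal S}$. Equation (13) gives $m_\chi\gtrsim1$, and we may take $v_1^2\asymp\Gamma$.

By Eq. (12), $|\mathbf v-\mathbf U|\lesssim\sqrt\Gamma$ on the support of $\chi$. This remains true on the support of $\chi_t$. Moreover, $\chi_t$ lies below the collisionless evolution of $M(t_*)$, which is a Gaussian with rms widths at least $\tilde b$, $\tilde b$ and $1/\lambda$. Hence

$$K\int\chi_t\,d\mathbf v\lesssim\tilde b^{-2}.$$

Now use $B\le(|\mathbf v-\mathbf U|+|\mathbf v_*-\mathbf U|)/\epsilon$. Equation (14) bounds the average of the second term over $f$, and we find

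$$\mathcal N\lesssim\frac{\sqrt\Gamma}\epsilon\int_{t_*}^\infty\frac{dt}{\tilde b^2}=\frac{\sqrt\Gamma}{\epsilon\,b(t_*)\dot b(t_*)}\lesssim\frac{\Gamma^{5/4}}\epsilon=1 .$$

Lemma 2 gives $T_z\gtrsim\epsilon^{4/5}$ for $t\ge t_*$. This completes the proof of (b).

**The tips, $\Gamma=\eta^{1-\delta}$.** In view of Eq. (15), we may assume $\lambda^2\le\eta^{1+2\delta}$. Define $L\ge0$ by $e^{-L^2/2}=\eta^{1+\delta/4}$, and call the region $\lambda z\ge L+1$ the tip.

We first bound the weight $m_{\rm tip}(t)$ of the whole gas in the tip. The function $\phi=(\lambda z-L)_+^2$ is at least one there. Initially $\langle\phi\rangle\le e^{-L^2/2}$ and $d\langle\phi\rangle/dt=0$, while (P1) gives $d^2\langle\phi\rangle/dt^2\le2\lambda^2T_z$. By part (a),

$$m_{\rm tip}\le\eta^{1+\delta/4}+C\lambda^2(t+\Gamma t^2)\le\eta^{1+\delta/4}+C(\bar t+\bar t^{\,2}),$$

where $\bar t=\eta^{1+\delta/2}t$. Also $m_{\rm tip}\le1$.

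Put $\alpha=\delta/10$. Then $\min(1,\bar t+\bar t^{\,2})\le2\bar t^{\,1-2\alpha}$ and $(1+\delta/2)(1-2\alpha)\ge1+\delta/4$. Therefore

$$m_{\rm tip}(t)\lesssim\eta^{1+\delta/4}(1+t)^{1-2\alpha}.\tag{16}$$

Now take $t'=0$, and let $\chi$ be the part of $f_0$ in the tip with $v_z\ge1$. Writing $G_1$ for the one-dimensional unit Gaussian, the standard Gaussian tail bound gives

$$m_\chi\gtrsim\frac{G_1(L+1)}{L+2}\gtrsim\eta^{1+2\delta}.$$

The support of $\chi_t$ stays in the tip, where

$$\chi_t\le\lambda\,G_1(L+1)\,G_1(v_z)\exp\!\Big[-\frac{1+t^2}2\Big|\mathbf v_\perp-\frac{t\,\mathbf r_\perp}{1+t^2}\Big|^2\Big].$$

The collision kernel satisfies

$$B\le\frac1{\eta v_r}\le\eta^{-1}|v_z-v_{*z}|^{\alpha-1}\,|\mathbf v_\perp-\mathbf v_{*\perp}|^{-\alpha}.$$

Both singularities are integrable. Uniformly in $\mathbf v_*$, we obtain

$$K\int B\chi_t\,d\mathbf v\lesssim\eta^{-1}G_1(L+1)\,(1+t)^{\alpha-2}$$

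inside the tip, and zero outside. Combining this with Eq. (16) gives

$$\mathcal N\lesssim(L+2)\,\eta^{\delta/4}\int_0^\infty(1+t)^{-1-\alpha}dt\lesssim1 .$$

Lemma 2 with $v_1=1$ yields $T_z\gtrsim\eta^{1+2\delta}$. This proves (c) and completes the proof of the theorem. ∎

### C. Weak solutions

DiPerna and Lions [20] construct global solutions for a class of kernels that includes $B$. They are weak $L^1$ limits of smooth solutions $f_j$ of regularized equations. Each $f_j$ satisfies (P1), and the limit $f$ satisfies (P2) and (P3).

Second moments may lose a nonnegative part in this limit. Following the defect-measure treatment of Ref. [21], we retain that part by defining $\langle\varphi\rangle=\lim_j\int f_j\varphi$, weakly in time and along a subsequence. Then (P1) and the Cauchy–Schwarz inequalities used above remain valid. The defect $\Delta[\varphi]=\langle\varphi\rangle-\int f\varphi$ is linear in $\varphi$, and it is nonnegative for $\varphi\ge0$.

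Equation (7) now holds with $H$ replaced by $H+\frac12\Delta[X^2+c^2]$. So does Eq. (10), because $|\Delta[A]|\le\Delta[X^2+c^2]$ and $p>2$. Thus Eq. (11) bounds both $H$ and the defect. The remaining steps use only (P1), (P3) and $\int f\varphi\le\langle\varphi\rangle$ for $\varphi\ge0$.

The theorem therefore holds for these solutions at almost every $t$, with the defect included in $T_z$. No assumption about the existence of smooth solutions is needed.

## V. Thermometry

Equation (2) contains the energy relation of Ref. [1] for zero mean field. It also gives $\langle r^2\rangle=2+\lambda^{-2}+3t^2$ at any collision rate, a ballistic law familiar from scale-invariant gases [22]. The theorem determines how this expansion is shared between the two directions.

Assume $k_0|a|\le1$, so that $\Gamma=\max(\lambda^2,\epsilon^{4/5})$. Integrating Eq. (3) twice, and using $t\le\lambda^{-2}+\lambda^2t^2$, gives $\langle z^2\rangle\asymp\lambda^{-2}+\Gamma t^2$. The convexity argument that led to Eq. (15), together with $T_\rho\le3/2$, gives $\langle r_\perp^2\rangle\asymp1+t^2$. The ratio of rms sizes therefore satisfies

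$$\frac{l_\rho(t)}{l_z(t)}\asymp\Big(\frac{1+t^2}{\lambda^{-2}+\Gamma t^2}\Big)^{1/2},\qquad \lim_{t\to\infty}\frac{l_\rho}{l_z}\asymp\min\Big\{\frac{\omega_\rho}{\omega_z},\,(\omega_\rho\tau_c)^{-2/5}\Big\}.\tag{17}$$

This has three consequences.

First, the Knudsen criterion $\epsilon\ll1$ does not guarantee a hydrodynamic final shape. The ideal-fluid aspect ratio, of order $1/\lambda$, is reached to within a constant factor if and only if

$$\omega_\rho\tau_c\lesssim(\omega_z/\omega_\rho)^{5/2}.$$

For the trap of Ref. [1] the right-hand side is about $4\times10^{-4}$, while $\omega_\rho\tau_c\approx0.5$. In the regime limited by freeze-out, further elongation at fixed $\epsilon$ changes the final aspect ratio by at most a bounded factor.

Second, a dense elongated cloud can be calibrated from its radial expansion alone. The hydrodynamic estimate $T_0\approx\frac23T_\rho^\infty$ is too low by the fraction $T_z^\infty/3T_0$. By Eq. (3), this fraction is of exact order $\lambda^2+\epsilon^{4/5}$.

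Third, on resonance and for $\lambda^2\le\eta^{1+2\delta}$, the uncollided atoms in the tips already account for the axial energy, up to a factor $\eta^{3\delta}$. They form a small, fast component. The temperature inferred from the rms axial size should therefore not be identified with a freeze-out temperature of the core.

## VI. Conclusions

We have replaced the two-stage model of an expanding thermal cloud by bounds derived from the Boltzmann equation. Away from resonance they fix the axial temperature and the aspect ratio at all times, up to absolute constants. The final axial temperature is of order $T_0[(\omega_z/\omega_\rho)^2+(\omega_\rho\tau_c)^{4/5}]$. On resonance the dilute tips change the Knudsen exponent to one.

The bounds determine exponents but not prefactors, so they give no numerical prediction for the measurement of Ref. [1] at $\omega_\rho\tau_c\approx0.5$. The resonant law leaves factors smaller than any power undetermined. Quantum degeneracy and the mean field, which Ref. [1] treats approximately, are not covered by the proof.
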